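\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Asm}[Thm]{Assumption}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sfs}{\mathsf{s}}

\title{Uniqueness of Stationary Equilibria in Two-State\\
Heterogeneous-Agent Models with Arbitrary Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the continuous-time Bewley--Huggett--Aiyagari model with two income states. Aggregate savings can fall with the interest rate once relative risk aversion exceeds one. We prove that, at positive rates, aggregate interest income nevertheless always rises. A primary surplus therefore determines a unique stationary Huggett equilibrium and price level, without any bound on risk aversion, income risk or persistence. For the Aiyagari model with CRRA coefficient $\gamma$, discount rate $\rho$ and depreciation rate $\delta$, we prove that the steady state is unique for all two-state income processes and all capital shares if and only if $(\gamma-1)\delta\le\rho$.
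\end{abstract}

\section{Introduction}

When does a heterogeneous-agent economy in the sense of Bewley, Huggett and Aiyagari \cite{bewley,huggett,aiyagari} have only one stationary equilibrium? The standard answer, due to Achdou, Han, Lasry, Lions and Moll \cite{ahllm} and Light \cite{light}, is that relative risk aversion should be at most one. Aggregate savings $A(r)$ then increase with the interest rate $r$. This condition excludes most preferences used in applications. The question is especially pressing in the Fiscal Theory of the Price Level of Kaplan, Nikolakoudis and Violante \cite{knv}, where different stationary equilibria have different price levels.

Recent results for larger risk aversion are negative, and they need only two income states. H\"ofer \cite{hofer} shows that $A(r)$ can fail to be increasing for every CRRA coefficient $\gamma>1$. Walsh \cite{walsh} constructs a discrete-time Aiyagari economy with three steady states.

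We show that the two-state model in continuous time, which is the benchmark model of \cite{ahllm}, has other monotonicity properties that hold at every level of risk aversion. They have the following consequences.
\begin{itemize}
\item For every admissible utility function and every positive primary surplus, there is exactly one stationary Huggett equilibrium, see Theorem \ref{thm:huggett}.
\item The Aiyagari model has exactly one steady state if $(\gamma-1)\delta\le\rho$. Whenever this inequality fails, some two-state economy has at least three, see Theorem \ref{thm:aiyagari}.
\end{itemize}
The monotonicity properties themselves are as follows.
\begin{itemize}
\item If $r$ rises while $\rho-r$ stays fixed, the stationary distribution of consumption rises in the sense of first-order stochastic dominance, see Theorem \ref{thm:dominance}.
\item Interest income $rA(r)$ is increasing for $r>0$. Under CRRA utility with $\gamma>1$, so is $(\rho+(\gamma-1)r)A(r)$ wherever the first factor is positive, see Theorem \ref{thm:monotone}.
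\end{itemize}

\noindent
{\bf Notation.} Monotonicity is meant in the weak sense unless it is called strict. Income states are indexed by $j\in\{\ell,h\}$, and $j'$ is the state other than $j$. When two economies are compared, they carry an index $i\in\{1,2\}$.

\subsection{Huggett and Aiyagari models}

Income $(z_t)_{t\ge0}$ is a Markov chain with values $0<z_\ell<z_h$ that leaves state $j$ at rate $\lambda_j>0$. We set $\lambda:=\lambda_\ell+\lambda_h$. The stationary probabilities are $\pi_j=\lambda_{j'}/\lambda$, the mean is $Z$, and the generator is $(\sL\varphi)_j=\lambda_j(\varphi_{j'}-\varphi_j)$. For a discount rate $\rho>0$ and an interest rate $r<\rho$, a household solves
\begin{equation}\label{eq:problem}
v_j(a):=\sup_{(c_t)}\ \mathbb{E}_{a,j}\int_0^\infty e^{-\rho t}u(c_t)\,\dd t
\qquad\text{subject to}\qquad \dot a_t=ra_t+z_t-c_t,\quad a_t\ge0 .
\end{equation}
Let $c_j(a)$ be the optimal consumption rule and $G=(G_\ell,G_h)$ the invariant distribution of wealth and income, so that $G_j$ has mass $\pi_j$. Aggregate savings and consumption are
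\begin{equation}\label{eq:aggregates}
A:=\sum_j\int a\,\dd G_j,\qquad C:=\sum_j\int c_j\,\dd G_j=Z+rA ,
\end{equation}
where the last identity follows from stationarity. For fixed $\rho$ we write $A=A(r)$. We use the equilibrium notions of \cite{hofer}, always with $r<\rho$. By Walras' law \cite[Section 4.1]{hofer}, they reduce to the following scalar conditions.

\medskip
{\bf (Huggett).} The government levies taxes $\tau(z)$ and runs the primary surplus $T:=\sum_j\pi_j\tau(z_j)$. After-tax incomes are assumed to be positive and distinct, and $A(r)$ is computed from them. A stationary equilibrium is a rate $r$ and a real value of debt $B$ such that
\begin{equation}\label{eq:huggett}
A(r)=B,\qquad rB=T .
\end{equation}
If $B>0$ and initial nominal debt is $\mathfrak B_0>0$, the initial price level is $\mathfrak B_0/B$.

\medskip
{\bf (Aiyagari).} Utility is of CRRA type, $Z=1$, and labor income is taxed at a rate $\tau\in[0,1)$. Firms produce $K^\alpha L^{1-\alpha}$ with $\alpha\in(0,1)$, and capital depreciates at rate $\delta\ge0$. Savings are proportional to the after-tax wage $(1-\tau)w$. With $A(r)$ computed for unit wage and no tax, a stationary equilibrium is a rate $r>-\delta$ and a debt-to-wage ratio $B/w\ge0$ such that
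\begin{equation}\label{eq:aiyagari}
(1-\tau)A(r)=\frac{\alpha}{1-\alpha}\,\frac1{r+\delta}+\frac Bw,\qquad r\,\frac Bw=\tau .
\end{equation}
The steady states of the original model \cite{aiyagari} are the \emph{zero-debt equilibria}, in which $\tau=B=0$.

\subsection{Assumptions}

The following conditions on preferences are in force throughout.

\begin{Asm}[Utility function]\label{asm:u}
The function $u:(0,\infty)\to\mathbb R$ is $C^2$ with $u'>0$, $u''<0$, $u'(0+)=\infty$ and $u'(\infty)=0$. Moreover, $u'(c+x)/u'(c)\to1$ as $c\to\infty$, for every $x>0$.
\end{Asm}

The last condition is the tail condition of \cite{hofer}. Its only role is to guarantee a compactly supported invariant distribution. By \emph{CRRA utility} we mean $u'(c)=c^{-\gamma}$ with $\gamma>0$. No further restriction is placed on $z_\ell,z_h,\lambda_\ell,\lambda_h$.

\subsection{Results on the stationary distribution}

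It is useful to treat $r$ and the \emph{spread} $\eps:=\rho-r$ as independent parameters, subject to $\eps>0$ and $r+\eps>0$.

\begin{Thm}[Stochastic dominance]\label{thm:dominance}
Consider two economies with the same utility function, income process and spread, and with interest rates $r_1<r_2$. Then, for each state $j$ and each $x>0$,
\[
G^1_j\bigl(\{a:c^1_j(a)>x\}\bigr)\le G^2_j\bigl(\{a:c^2_j(a)>x\}\bigr).
\]
\end{Thm}

Now fix $\rho$. By \cite[Theorem 1.8]{hofer}, $A(r)>0$ if and only if
\[
r>\underline r:=\rho-\lambda_h\Bigl(\frac{u'(z_\ell)}{u'(z_h)}-1\Bigr).
\]

\begin{Thm}[Monotonicity]\label{thm:monotone}
Fix $\rho>0$.
\begin{enumerate}[(i)]
\item (General utility.) The map $r\mapsto rA(r)$ is strictly increasing on $(\max\{0,\underline r\},\rho)$.
\item (CRRA utility.) Let $\gamma>1$ and $\kappa(r):=(\rho+(\gamma-1)r)/\gamma$. The map $r\mapsto\kappa(r)A(r)$ is strictly increasing on $\{r\in(\underline r,\rho):\kappa(r)>0\}$.
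\end{enumerate}
\end{Thm}

The number $\kappa(r)$ is the propensity to consume of a household that has no labor income. Thus savings may fall with $r$, but the consumption that such a household would finance out of them cannot. In the counterexamples of \cite[Section 3.6]{hofer}, $A(r)$ is asymptotically proportional to $\kappa(r)^{-1}(\rho-r)^{-1/\gamma}$. Letting $\kappa(r)\downarrow0$ there shows that $\kappa(r)$ in (ii) cannot be replaced by a smaller power of $\kappa(r)$.

\subsection{Results on stationary equilibria}

\begin{Thm}[Huggett]\label{thm:huggett}
Let $u$ be any utility function satisfying Assumption \ref{asm:u}.
\begin{enumerate}[(i)]
\item If $T>0$, there is exactly one stationary Huggett equilibrium. It has $r\in(0,\rho)$ and $B>0$, and so it determines the price level.
\item Suppose instead that households may borrow until their interest payments reach a fixed amount $\xi>0$ that is smaller than both after-tax incomes, so that $a_t\ge-\xi/r$. Then, for every $T\ge0$, there is exactly one stationary equilibrium with $r\in(0,\rho)$.
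\end{enumerate}
\end{Thm}

For $T=0$, part (ii) is the pure credit economy with bonds in zero net supply and a borrowing limit equal to a fixed fraction of the natural one.

\begin{Thm}[Aiyagari]\label{thm:aiyagari}
Assume CRRA utility with $\gamma>1$.
\begin{enumerate}[(i)]
\item (Uniqueness.) Let $(\gamma-1)\delta\le\rho$. For every $\alpha\in(0,1)$ and every two-state income process there is exactly one zero-debt equilibrium, and exactly one equilibrium for each $\tau\in(0,1)$.
\item (Sharpness.) Let $(\gamma-1)\delta>\rho$. For every $\alpha\in(0,1)$ with $(1-\alpha)(\gamma-1)\delta>\rho$, there is a two-state income process with at least three zero-debt equilibria.
\end{enumerate}
\end{Thm}

Uniqueness for $\gamma\le1$ is known \cite[Theorem 1.12]{hofer}. The exact bound on risk aversion that guarantees uniqueness for all two-state income processes and all capital shares is therefore $1+\rho/\delta$. For instance, $\gamma=2$ is covered when $\delta\le\rho$, and every $\gamma$ is covered when $\delta=0$.

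\begin{Rmk}[Ex-ante heterogeneity]
The proofs rest on the monotonicity of $rA(r)$ and $(r+\delta)A(r)$, which is preserved under sums. The uniqueness statements thus remain true for finitely many permanent household types, each with its own preferences, discount rate and two-state income process. In the Aiyagari model, each type must satisfy $(\gamma-1)\delta\le\rho$.
\end{Rmk}

\subsection{Discussion and related literature}

The uniqueness proofs in \cite{ahllm,light,hofer} show that a higher interest rate raises saving at every level of wealth. By H\"ofer's counterexample this can fail for every $\gamma>1$. We compare households with equal \emph{marginal utility} instead. At a fixed spread, the dynamics of marginal utility depend on the interest rate only through the size of its jump when income changes. We show that a higher rate enlarges this jump (Proposition \ref{prop:gap}), and that larger jumps raise the stationary distribution of consumption (Section \ref{ssec:dominance}).

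We rely on \cite{hofer} for the well-posedness of the household problem. The maximum principle for Euler's equation and the scaling argument in Lemma \ref{lem:comparison} adapt \cite[Section 3.5]{hofer}. The differential equation for the two-state stationary density is from \cite{ahllm}.

Multiple Aiyagari steady states were found numerically by A\c{c}\i kg\"oz \cite{acikgoz} and by Walsh and Young \cite{walshyoung}, and their existence was proved by Walsh \cite{walsh}. Theorem \ref{thm:aiyagari} (ii) is a continuous-time version of Walsh's construction and uses his mechanism: with a disastrous income state and a sufficiently negative rate, aggregate consumption is close to zero. The new statement in that theorem is the converse (i).

Toda \cite{toda} solves CARA economies without a borrowing constraint in closed form. He obtains uniqueness for AR(1) income and multiplicity for richer processes, so one should expect to need some restriction on income. Pr\"ohl \cite{proehl} studies uniqueness of recursive equilibria in discrete time through monotone operators. Achdou and Tang \cite{at1,at2} prove existence in the two-state model with recursive utility. We refer to Toda and Walsh \cite{todawalsh} for a survey.

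Our results have three limits. They concern stationary equilibria only. The proofs use the two-state structure in an essential way. Finally, the criterion in Theorem \ref{thm:aiyagari} is uniform in $\alpha$ and in the income process. In particular, we do not decide uniqueness for a given $\alpha$ with $(1-\alpha)(\gamma-1)\delta\le\rho<(\gamma-1)\delta$.

\subsection{Structure}

Section \ref{sec:household} compares optimal policies across interest rates. Section \ref{sec:invariant} passes to invariant distributions and proves Theorems \ref{thm:dominance} and \ref{thm:monotone}. Section \ref{sec:equilibrium} proves Theorems \ref{thm:huggett} and \ref{thm:aiyagari}.

\section{Household problem}\label{sec:household}

Write $p_j:=v_j'$ for the marginal value of wealth and $s_j(a):=ra+z_j-c_j(a)$ for saving. The next proposition collects what we need from \cite[Theorems 1.6--1.8 and Sections 2, 3.1, 3.3]{hofer}.

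\begin{Prop}[\cite{hofer}]\label{prop:known}
Let $\eps=\rho-r>0$.
\begin{enumerate}[(i)]
\item Each $p_j$ is continuous, positive and strictly decreasing on $[0,\infty)$, and tends to zero at infinity. We have $u'(c_j)=p_j$ and $s_j(0)\ge0$. The equation $\dot a=s_j(a)$ has unique forward solutions in $[0,\infty)$.
\item The function $p_j$ is $C^1$ on $\{a\ge0:s_j(a)\ne0\}$. On this set let $q_j:=-p_j'$ and $J_j:=s_jq_j$, and let $J_j:=0$ elsewhere. Then Euler's equation holds:
\begin{equation}\label{eq:euler}
J_j\ge(\sL p)_j-\eps p_j,\qquad\text{with equality unless } a=0 \text{ and } s_j(0)=0 .
\end{equation}
\item We have $s_\ell(0)=0$, $s_\ell<0$ on $(0,\infty)$, and $s_h(a)<0$ for large $a$.
\item The invariant distribution $G$ is unique and compactly supported. The law of the optimal state process started from zero wealth converges to $G$ in total variation. We have $A=0$ if and only if $\eps\ge\lambda_h(u'(z_\ell)/u'(z_h)-1)$.
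\item For fixed $\rho$, $A(r)$ is continuous on $(-\infty,\rho)$ and tends to infinity as $r\uparrow\rho$.
\item Under CRRA utility, the consumption rule for incomes $z_j/\theta$, $\theta>0$, is $a\mapsto c_j(\theta a)/\theta$.
\end{enumerate}
\end{Prop}

Under CRRA utility we also use
\[
g:=\eps/\gamma,\qquad \kappa:=r+g .
\]
This agrees with the definition of $\kappa(r)$ in Theorem \ref{thm:monotone}.

\subsection{Comparison at equal wealth}

\begin{Lem}\label{lem:comparison}
Consider two problems with the same utility function and transition rates.
\begin{enumerate}[(i)]
\item If $r_1\ge r_2$, $\eps_1\ge\eps_2$ and $z^1_j\ge z^2_j$ for both $j$, then $c^1\ge c^2$.
\item Under CRRA utility, in any one problem, $aq_j\le\gamma p_j$ wherever $s_j\ne0$.
\item Under CRRA utility and with equal incomes, if $r_1<r_2$ and $\kappa_1=\kappa_2$, then $c^1\ge c^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
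Set $\eta:=0$ in (i) and $\eta:=r_2-r_1$ in (iii). If the conclusion fails, then $p^1-p^2$ attains a positive maximum at some $(a,j)$. We evaluate all functions there and drop the index $j$. Since $c^1<c^2$, we have $s^2<s^1+\eta a$. In particular $s^1>0$ if $a=0$, so \eqref{eq:euler} is an equality for the first problem. Maximality gives $\sL p^2\ge\sL p^1$. Hence
\begin{equation}\label{eq:comp1}
J^2\ge\sL p^1-\eps_2p^2=J^1+\eps_1p^1-\eps_2p^2>J^1+(\eps_1-\eps_2)p^1 .
\end{equation}
Let $q:=q^2$ if $s^2\neq0$, let $q:=q^1$ if $s^2=0\ne s^1$, and let $q:=0$ otherwise. Then $q\ge0$ and $J^2=s^2q$. Moreover $s^1q\le J^1$. This needs an argument only when both saving rules are nonzero. In that case maximality gives $q^2=q^1$ if $a>0$, and $q^2\le q^1$ if $a=0$, where $s^1>0$. Therefore
\begin{equation}\label{eq:comp2}
J^2\le J^1+\eta aq .
\end{equation}
For $\eta=0$ this contradicts \eqref{eq:comp1}, which proves (i).

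By (i) and Proposition \ref{prop:known} (vi), $c_j(\theta a)\le\theta c_j(a)$ for $\theta>1$. Thus $a^\gamma p_j(a)=(a/c_j(a))^\gamma$ is increasing, which proves (ii).

In the setting of (iii), part (ii) and $p^2<p^1$ give $\eta aq\le\gamma\eta p^1=(\eps_1-\eps_2)p^1$. So \eqref{eq:comp2} again contradicts \eqref{eq:comp1}.
\end{proof}

\subsection{Comparison at equal marginal utility}

Let $\bar a:=\min\{a\ge0:s_h(a)=0\}$. Optimal wealth cannot leave $[0,\bar a]$, so this interval carries $G$. If $\bar a>0$, then $s_h(0)>0$ and $A>0$. By Proposition \ref{prop:known} (iv), whether $\bar a>0$ depends on $\eps$ but not on $r$. \emph{For the rest of Section \ref{sec:household} we assume $\bar a>0$.} Define
\[
y_j:=-\log p_j,\qquad D:=y_h-y_\ell,\qquad D_*:=\log(1+\eps/\lambda_h).
\]
We call $D$ the \emph{gap}. It is the jump of log marginal utility when income falls. With
\[
\sigma_\ell(D):=\eps+\lambda_\ell(1-e^{-D}),\qquad \sigma_h(D):=\lambda_h(e^D-1)-\eps ,
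\]
Euler's equation becomes
\begin{equation}\label{eq:logeuler}
|s_\ell|\,y_\ell'=\sigma_\ell(D)\quad\text{on }(0,\bar a],\qquad s_h\,y_h'=\sigma_h(D)\quad\text{on }[0,\bar a).
\end{equation}

\begin{Lem}\label{lem:gap}
We have $D>D_*$ on $[0,\bar a)$ and $D(\bar a)=D_*$.
\end{Lem}

\begin{proof}
The function $\sigma_h$ is strictly increasing and vanishes at $D_*$. At $\bar a$, \eqref{eq:euler} gives $\sigma_h(D)=0$. On $[0,\bar a)$, \eqref{eq:logeuler} gives $D\ge D_*$. It follows that $y_\ell'\ge\eps/\max_{[0,\bar a]}|s_\ell|>0$ on $(0,\bar a]$. If $D(a_0)=D_*$ for some $a_0<\bar a$, then $y_h'(a_0)=0$. Hence $D'<0$ immediately to the right of $a_0$, contradicting $D\ge D_*$.
\end{proof}

We now take $y=y_\ell(a)$ as the independent variable. It ranges over $I:=[y_0,\bar y]$, where $y_0:=-\log u'(z_\ell)$ and $\bar y:=y_\ell(\bar a)$. The consumption level that corresponds to $y$ is $\chi(y):=(u')^{-1}(e^{-y})$. Neither $y_0$ nor $\chi$ depends on $r$. Let $\sa:I\to[0,\bar a]$ be the inverse of $y_\ell$, and set
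\[
\sD(y):=D(\sa(y)),\qquad x(y):=r\,\sa(y),\qquad \sfs(y):=|s_\ell(\sa(y))|=\chi(y)-z_\ell-x(y).
\]
These functions are continuous on $I$. By \eqref{eq:logeuler}, on $(y_0,\bar y)$ they satisfy
\begin{equation}\label{eq:system}
\sa'=\frac{\sfs}{\sigma_\ell(\sD)},\qquad
1+\sD'=\frac{\sigma_h(\sD)}{\sigma_\ell(\sD)}\cdot\frac{\chi(y)-z_\ell-x}{x+z_h-\chi(y+\sD)} .
\end{equation}
The last denominator equals $s_h(\sa(y))$. It is positive for $y<\bar y$ and zero at $\bar y$.

\begin{Prop}[A higher rate widens the gap]\label{prop:gap}
In the setting of Theorem \ref{thm:dominance}, we have $\bar y_1\le\bar y_2$, and $\sD_1\le\sD_2$ on $I_1$.
\end{Prop}

\begin{proof}
Let $y_*:=\min\{\bar y_1,\bar y_2\}$. The last fraction in \eqref{eq:system} is strictly decreasing in $x$ as long as its numerator and denominator are positive. Hence, at any point of $(y_0,y_*)$,
\begin{equation}\label{eq:touch}
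\sD_1=\sD_2\quad\Longrightarrow\quad \operatorname{sign}(\sD_2'-\sD_1')=\operatorname{sign}(x_1-x_2).
\end{equation}
Suppose that the open set $\{y\in(y_0,y_*):\sD_2<\sD_1\}$ is nonempty, and let $(y_-,y_+)$ be one of its components.

\emph{Step 1. We have $x_2>x_1$ on $(y_-,y_+]$.} First let $r_1\le0$. Lemma \ref{lem:comparison} (i) gives $c^2\ge c^1$, so $0<\sa_2\le\sa_1$ on $(y_0,y_*]$. Then $x_2=r_2\sa_2>r_1\sa_2\ge r_1\sa_1=x_1$.

Now let $r_1>0$. If $y_-=y_0$, then $x_1(y_-)=x_2(y_-)=0$. Otherwise $\sD_1=\sD_2$ and $\sD_2'\le\sD_1'$ at $y_-$, and \eqref{eq:touch} gives $x_2(y_-)\ge x_1(y_-)$. On $(y_-,y_+)$, the bounded functions $\mu_i:=r_i/\sigma_\ell(\sD_i)$ satisfy $\mu_2>\mu_1$, because $\sigma_\ell$ is increasing. By \eqref{eq:system},
\[
(x_2-x_1)'=-\mu_2(x_2-x_1)+(\mu_2-\mu_1)\sfs_1 .
\]
The last term is strictly positive, and the claim follows by integration.

\emph{Step 2. The right endpoint.} If $y_+<y_*$, then $\sD_1=\sD_2$ and $\sD_2'\ge\sD_1'$ at $y_+$. By \eqref{eq:touch} this contradicts Step 1. If $y_+=\bar y_1<\bar y_2$, then Lemma \ref{lem:gap} gives $\sD_2(y_+)>D_*=\sD_1(y_+)$, which contradicts continuity. If $y_+=\bar y_2\le\bar y_1$, then at $y_+$
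\[
x_2+z_h=\chi(y_++D_*)\le\chi(y_++\sD_1)\le x_1+z_h ,
\]
which again contradicts Step 1.

Thus $\sD_1\le\sD_2$ on $[y_0,y_*]$. Finally, $\bar y_2<\bar y_1$ is impossible, since it would give $\sD_1(\bar y_2)>D_*=\sD_2(\bar y_2)$.
\end{proof}

\subsection{Estimates under CRRA utility}

This subsection assumes CRRA utility. It is not needed for Theorems \ref{thm:dominance}, \ref{thm:monotone} (i) and \ref{thm:huggett}.

\begin{Lem}\label{lem:mpc}
If $r\ge0$, then $a\mapsto c_j(a)-\kappa a$ is increasing on $[0,\bar a]$ for both $j$.
\end{Lem}

\begin{proof}
Put $n_j:=c_j-\kappa a$ and $\Phi(c,\tilde c):=c\,((c/\tilde c)^\gamma-1)/\gamma$. The function $\Phi$ is decreasing in $\tilde c$. With $\varrho:=c/\tilde c$, we also have
\[
\gamma(\partial_c+\partial_{\tilde c})\Phi=(\gamma+1)\varrho^\gamma-\gamma\varrho^{\gamma+1}-1<0\qquad\text{for }\varrho\ne1 .
\]
Multiply \eqref{eq:euler} by $c_j/(\gamma p_j)$ and subtract $\kappa s_j$. This gives
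\begin{equation}\label{eq:neuler}
s_jn_j'\ge rn_j-\kappa z_j+\lambda_j\Phi(c_j,c_{j'}),
\end{equation}
with equality for $a>0$. The left side is read as zero where $s_j=0$.

Suppose that $n_j(a)-n_j(\tilde a)$ has a positive maximum over $0\le a\le\tilde a\le\bar a$ and $j\in\{\ell,h\}$, and fix a maximizer. Then $a<\tilde a$. Since $s_j(0)\ge0\ge s_j(\bar a)$, the first-order conditions give $(s_jn_j')(a)\le0\le(s_jn_j')(\tilde a)$. As $r\ge0$, \eqref{eq:neuler} yields
\[
\Phi\bigl(c_j(a),c_{j'}(a)\bigr)\le\Phi\bigl(c_j(\tilde a),c_{j'}(\tilde a)\bigr).
\]
Maximality in $j$ gives $c_{j'}(\tilde a)-c_{j'}(a)\ge c_j(\tilde a)-c_j(a)>0$, and $c_j(a)\ne c_{j'}(a)$ by Lemma \ref{lem:gap}. The two properties of $\Phi$ then imply the strict reverse inequality, a contradiction.
\end{proof}

\begin{Lem}\label{lem:shape}
For every $r$, the following hold on $[0,\bar a]$: the function $|s_\ell|$ is increasing, $|s_\ell(a)|\ge ga$, and $p_\ell-p_h$ is decreasing.
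\end{Lem}

\begin{proof}
We have $c_j'\ge r$ on $(0,\bar a)$. This is clear for $r<0$ and follows from Lemma \ref{lem:mpc} otherwise. Hence $|s_\ell|$ is increasing. For $a>0$, \eqref{eq:logeuler} and Lemma \ref{lem:comparison} (ii) give $|s_\ell|q_\ell\ge\eps p_\ell\ge gaq_\ell$, which is the second claim.

On $(0,\bar a)$, the function $q_j=((\sL p)_j-\eps p_j)/s_j$ is $C^1$ and satisfies
\[
s_jq_j'=(\eps+c_j'-r)q_j-(\sL q)_j .
\]
At any point with $q_\ell=q_h$, it follows that $q_\ell'<0<q_h'$. So if $q_\ell(a_0)\le q_h(a_0)$ for some $a_0\in(0,\bar a)$, then $q_\ell<q_h$ on $(a_0,\bar a)$. In that case $e^D-1=(p_\ell-p_h)/p_h$ is increasing on $[a_0,\bar a]$, contradicting Lemma \ref{lem:gap}. Therefore $q_\ell>q_h$ on $(0,\bar a)$.
\end{proof}

At a higher interest rate, less wealth is needed to support a given level of consumption. The next result bounds this reduction.

\begin{Prop}\label{prop:wealth}
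In the setting of Theorem \ref{thm:dominance}, assume CRRA utility and $\kappa_1>0$. Then:
\begin{enumerate}[(i)]
\item $\kappa_1\sa_1\le\kappa_2\sa_2$ on $I_1$.
\item If $r_2\le0$ or $r_1\ge0$, then $\kappa_1\sfs_1\le\kappa_2\sfs_2$ on $I_1$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) We omit the index of the first economy from $p,q,c,s,J$ and $\bar a$. Let $\theta:=\kappa_2/\kappa_1>1$, and rescale the second economy by
\[
\hat p(a):=p^2(a/\theta),\quad \hat c(a):=c^2(a/\theta),\quad \hat s(a):=\theta s^2(a/\theta),\quad \hat J(a):=J^2(a/\theta).
\]
Where $\hat s_j\ne0$, put $\hat q_j:=-\hat p_j'$. Then $\hat J_j=\hat s_j\hat q_j$ and $ga\hat q_j\le\eps\hat p_j$. Since $r_2-\theta r_1=(\theta-1)g$,
\begin{equation}\label{eq:shat}
\hat s_j=\theta(r_1a+z_j-\hat c_j)+(\theta-1)ga .
\end{equation}
On $[0,\bar a]$ define the barrier
\[
\underline p_j:=p_j-(\theta-1)(p_\ell-p_j).
\]
It satisfies $\underline p_\ell=p_\ell$, $\underline p_h\le p_h$ and $\sL\underline p=\theta\sL p$. We claim that $\underline p\le\hat p$ on $[0,\bar a]$.

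Otherwise $\underline p-\hat p$ attains a positive maximum at some $(a,j)$. This point is not $(0,\ell)$, where both functions equal $u'(z_\ell)$. Hence \eqref{eq:euler} is an equality for the first economy. At this point $\hat p_j<p_j$ and $(\sL\hat p)_j\ge\theta(\sL p)_j$, so
\begin{equation}\label{eq:barrier}
\hat J_j\ge\theta(J_j+\eps p_j)-\eps\hat p_j>\theta J_j+(\theta-1)\eps\hat p_j .
\end{equation}
Since $\hat c_j>c_j$, \eqref{eq:shat} gives $\hat s_j<\theta s_j+(\theta-1)ga$. If $j=\ell$, this implies $\hat s_j<0$ by Lemma \ref{lem:shape}. If $j=h$, then $J_j\ge0$, and \eqref{eq:barrier} implies $\hat s_j\ne0$. In both cases $\hat q_j$ exists, and
\[
\hat J_j\le\theta s_j\hat q_j+(\theta-1)\eps\hat p_j .
\]
This contradicts \eqref{eq:barrier} once we show $s_j\hat q_j\le J_j$. There are three cases.
\begin{itemize}
\item If $j=\ell$, then $a>0$, and maximality from the left gives $\hat q_\ell\ge q_\ell$. Here $s_\ell<0$.
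\item If $j=h$ and $a=\bar a$, then $s_h=J_h=0$.
\item If $j=h$ and $a<\bar a$, write $p_h-\hat p_h=(\underline p_h-\hat p_h)+(\theta-1)(p_\ell-p_h)$. By maximality and Lemma \ref{lem:shape}, both terms attain their maximum over $[a,\bar a]$ at $a$. Thus $\hat q_h\le q_h$. Here $s_h>0$.
\end{itemize}
This proves the claim. In the low state it reads $p^1_\ell(a)\le p^2_\ell(a/\theta)$. Taking $a=\sa_1(y)$ gives $\sa_1(y)/\theta\le\sa_2(y)$, which is (i).

(ii) Let $W:=\kappa_2\sfs_2-\kappa_1\sfs_1$, and note that $\kappa_2-\kappa_1=r_2-r_1$. A direct computation gives
\[
W=(r_2-r_1)(\sfs_1-g\sa_1)-r_2(\kappa_2\sa_2-\kappa_1\sa_1).
\]
If $r_2\le0$, this is nonnegative by Lemma \ref{lem:shape} and (i).

Now let $r_1\ge0$ and write $\sigma:=\sigma_\ell(\sD_1)$. By \eqref{eq:system}, Proposition \ref{prop:gap} and Lemma \ref{lem:mpc},
\[
\sfs_1'=\chi'-\frac{r_1\sfs_1}{\sigma},\qquad
\sfs_2'\ge\chi'-\frac{r_2\sfs_2}{\sigma},\qquad
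\chi'\ge\kappa_1\sa_1'=\frac{\kappa_1\sfs_1}{\sigma}.
\]
Therefore
\[
W'\ge(r_2-r_1)\chi'-\frac{r_2\kappa_2\sfs_2-r_1\kappa_1\sfs_1}{\sigma}\ge-\frac{r_2}{\sigma}\,W .
\]
Since $W(y_0)=0$, Gr\"onwall's inequality gives $W\ge0$.
\end{proof}

\section{Invariant distribution}\label{sec:invariant}

We return to general utility. Define the \emph{flux}
\[
F(a):=\lambda_hG_h((a,\infty))-\lambda_\ell G_\ell((a,\infty)).
\]
The next lemma identifies $F(a)$ as the rate at which households cross the wealth level $a$ in each direction.

\begin{Lem}\label{lem:flux}
Assume $\bar a>0$.
\begin{enumerate}[(i)]
\item We have $|s_j|\,\dd G_j=F\,\dd a$ on $[0,\bar a]$ and $G_\ell(\{0\})=F(0)/\lambda_\ell$. The function $F$ is continuous on $[0,\bar a)$. On $(0,\bar a)$ it is positive and satisfies
\begin{equation}\label{eq:F}
F'=\Bigl(\frac{\lambda_\ell}{|s_\ell|}-\frac{\lambda_h}{s_h}\Bigr)F .
\end{equation}
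\item Aggregate savings satisfy $\lambda_hA=\int(\lambda a+|s_\ell|)\,\dd G_\ell$.
\item For $a\in(0,\bar a)$ and $D=D(a)$,
\begin{equation}\label{eq:tail}
\sigma_h(D)\,F(a)\le\eps\,(\lambda_he^{D}+\lambda_\ell)\,G_\ell((a,\infty)).
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Stationarity gives $\sum_j\int(s_j\varphi_j'+(\sL\varphi)_j)\,\dd G_j=0$ for all $C^1$ functions $\varphi_\ell,\varphi_h$. Take one of them to be zero and call the other $\varphi$. Since $\lambda_h\pi_h=\lambda_\ell\pi_\ell$, we obtain
\[
\int|s_j|\varphi'\,\dd G_j=\int\varphi\,\dd(\lambda_hG_h-\lambda_\ell G_\ell)=\int\varphi'F\,\dd a .
\]
This is the first identity. It shows that $G_\ell$ can have an atom only at $0$, and $G_h$ only at $\bar a$. The formula for $G_\ell(\{0\})$, the continuity of $F$ and \eqref{eq:F} now follow from the definition of $F$. If $F$ vanished at a point of $(0,\bar a)$, it would vanish on $[0,\bar a)$ by \eqref{eq:F}. Then $G_\ell$ would have no mass, which is impossible.

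(ii) By (i), $\int|s_\ell|\,\dd G_\ell=\int F\,\dd a=\lambda_h\int a\,\dd G_h-\lambda_\ell\int a\,\dd G_\ell$. Add $\lambda\int a\,\dd G_\ell$ to both sides.

(iii) By \eqref{eq:F} and \eqref{eq:euler}, on $(0,\bar a)$,
\[
\bigl(F\,(p_\ell-p_h)\bigr)'=-\eps F\Bigl(\frac{p_\ell}{|s_\ell|}+\frac{p_h}{s_h}\Bigr).
\]
At the upper end, $F(\bar a-)=\lambda_hG_h(\{\bar a\})$ and $\lambda_h(p_\ell-p_h)(\bar a)=\eps p_h(\bar a)$. Integrating, and then using that each $p_j$ is decreasing, we get
\[
F(a)\bigl(p_\ell(a)-p_h(a)\bigr)=\eps\sum_j\int_{(a,\bar a]}p_j\,\dd G_j\le\eps\sum_jp_j(a)\,G_j((a,\infty)).
\]
Multiply by $\lambda_h/p_h(a)$ and substitute $\lambda_hG_h((a,\infty))=F(a)+\lambda_\ell G_\ell((a,\infty))$. This gives \eqref{eq:tail}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dominance}}\label{ssec:dominance}

If $\bar a_1=\bar a_2=0$, then households consume their income in both economies, and there is nothing to prove. Otherwise both $\bar a_1$ and $\bar a_2$ are positive. Since $c_j=\chi(y_j)$ with the same increasing function $\chi$ in both economies, it suffices to compare the laws of $y_j$.

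\emph{Step 1. The law of $y_\ell$ in terms of the gap.} On $(D_*,\infty)$ define
\[
\beta_j:=\frac{\lambda_j}{\sigma_j},\qquad b:=\beta_\ell-\beta_h,\qquad
\phi(D):=\exp\Bigl(-\int_{D_*+1}^D\beta_h\Bigr),\qquad k:=\frac{\phi}{\sigma_\ell}.
\]
These functions are the same for both economies. Let $\nu$ be the image of $G_\ell$ under $y_\ell$. By Lemma \ref{lem:flux} and \eqref{eq:system}, $\nu$ consists of an atom at $y_0$ and the density $f=F(\sa)/\sigma_\ell(\sD)$ on $(y_0,\bar y)$. By \eqref{eq:F} and \eqref{eq:system},
\[
\frac{\dd}{\dd y}\log F(\sa)=\beta_\ell(\sD)-\beta_h(\sD)(1+\sD') .
\]
Hence $\Psi:=F(\sa)/\phi(\sD)$ satisfies
\begin{equation}\label{eq:Psi}
\Psi'=b(\sD)\Psi,\qquad f=\Psi\,k(\sD),\qquad \lambda_\ell\,\nu(\{y_0\})=\Psi(y_0)\,\phi(\sD(y_0)).
\end{equation}
As $b(\sD)$ is continuous at $y_0$, the function $\Psi$ is positive on all of $[y_0,\bar y)$.

\emph{Step 2. Properties of $b$ and $k$.} Set
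\[
\omega:=\beta_he^D-\beta_\ell=\frac{\eps(\lambda_he^D+\lambda_\ell)}{\sigma_h\sigma_\ell}>0,\qquad m:=\frac k\omega .
\]
From $\sigma_h'/\sigma_h=\beta_he^D$ and $\sigma_\ell'/\sigma_\ell=\beta_\ell e^{-D}$ we compute
\[
b'=\beta_h^2e^D-\beta_\ell^2e^{-D}=(\beta_h+\beta_\ell e^{-D})\,\omega,\qquad
-k'=(\beta_h+\beta_\ell e^{-D})\,k=m\,b' .
\]
So $b$ is increasing and $k$ is decreasing. Moreover,
\[
\frac{m'}m=\beta_h(e^D-1)-\frac{\lambda_he^D}{\lambda_he^D+\lambda_\ell}>0,
\]
because $\beta_h(e^D-1)=1+\eps/\sigma_h>1$.

Let $S(y):=\nu((y,\infty))$. In the present notation, \eqref{eq:tail} says that $S\ge f/\omega=\Psi\,m(\sD)$. Write $b_i:=b(\sD_i)$ and $k_i:=k(\sD_i)$. By Proposition \ref{prop:gap}, on $(y_0,\bar y_1)$ we have $b_1\le b_2$ and
\begin{equation}\label{eq:key}
0\le k_1-k_2=\int_{\sD_1}^{\sD_2}m\,b'\,\dd D\le m(\sD_2)(b_2-b_1)\le\frac{S_2}{\Psi_2}(b_2-b_1).
\end{equation}

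\emph{Step 3. The low state.} Let $\Theta:=\Psi_1/\Psi_2$ and $N_i:=\pi_\ell-S_i$. On $(y_0,\bar y_1)$, \eqref{eq:Psi} and \eqref{eq:key} give
\begin{align*}
(\Theta S_2-S_1)'&=\Psi_1\Bigl(k_1-k_2-\frac{S_2}{\Psi_2}(b_2-b_1)\Bigr)\le0,\\
(N_1-\Theta N_2)'&=\Psi_1(k_1-k_2)+(b_2-b_1)\,\Theta N_2\ge0 .
\end{align*}
Since $S_1(y)\to0$ as $y\uparrow\bar y_1$ and $\Theta S_2\ge0$, the first line implies $S_1\le\Theta S_2$. At $y_0$ we have
\[
\lambda_\ell(N_1-\Theta N_2)=\Psi_1\bigl(\phi(\sD_1)-\phi(\sD_2)\bigr)\ge0,
\]
so the second line implies $\Theta N_2\le N_1$. Hence $S_1N_2\le\Theta S_2N_2\le S_2N_1$. As $N_i=\pi_\ell-S_i$, this means $S_1\le S_2$ on $[y_0,\bar y_1)$. Outside this interval the inequality is trivial. This proves the theorem for $j=\ell$.

\emph{Step 4. The high state.} In the stationary process, households enter state $h$ with intensity $\lambda_\ell G_\ell(\dd a)$. They then follow $\dot a=s_h(a)$, and their spell lasts longer than $t$ with probability $e^{-\lambda_ht}$. Thus $G_h/\pi_h$ is the law of this flow, started from the law $G_\ell/\pi_\ell$ and evaluated at an independent exponential time of rate $\lambda_h$.

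Let $Y^i_t$ be the value of $y^i_h$ along the flow in economy $i$. The map $H_i(y):=y+\sD_i(y)=y^i_h(\sa_i(y))$ is strictly increasing on $I_i$, and $H_1\le H_2$ on $I_1\subset I_2$. By Step 3, we can therefore couple the starting points so that $Y^1_0\le Y^2_0$. By \eqref{eq:logeuler}, as long as $Y^i$ is below its upper bound $\bar y_i+D_*$,
\[
\dot Y^i=V_i(Y^i),\qquad V_i(Y):=\sigma_h\bigl(Y-H_i^{-1}(Y)\bigr)>0 .
\]
On their common domain $H_2^{-1}\le H_1^{-1}$, so $V_1\le V_2$. For any level $Y\in[Y^2_0,\bar y_1+D_*)$, the hitting times therefore satisfy
\[
\int_{Y^2_0}^Y\frac{\dd Y'}{V_2(Y')}\le\int_{Y^1_0}^Y\frac{\dd Y'}{V_1(Y')} .
\]
Hence $Y^1_t\le Y^2_t$ for all $t$. Evaluating both at the same exponential time proves the theorem for $j=h$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:monotone}}

Write $A[r,\eps]$ for aggregate savings at interest rate $r$ and spread $\eps$, so that $A(r)=A[r,\rho-r]$. We split an increase of $r$ at fixed $\rho$ into two moves. The first keeps the spread fixed and is controlled by Theorem \ref{thm:dominance}. The second lowers consumption at every level of wealth and is controlled by the following lemma.

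\begin{Lem}\label{lem:ordered}
Consider two economies with the same utility function and income process. Suppose that $r_1\le r_2$, $\eps_1>\eps_2$ and $c^1\ge c^2$. Then $A[r_1,\eps_1]\le A[r_2,\eps_2]$, with strict inequality if $A[r_2,\eps_2]>0$.
\end{Lem}

\begin{proof}
We have $s^1\le s^2$. Start both wealth processes at zero and drive them by the same income path. Whenever $a^1_t>a^2_t$,
\[
\frac{\dd}{\dd t}(a^1_t-a^2_t)\le s^2_j(a^1_t)-s^2_j(a^2_t)\le r_2(a^1_t-a^2_t),
\]
where $j$ is the current state. Gr\"onwall's inequality gives $a^1_t\le a^2_t$ for all $t$. Letting $t\to\infty$, we see that $G^2_j$ stochastically dominates $G^1_j$ for both $j$. This proves the weak inequality.

Suppose that the two means are equal and positive. Then $G^1=G^2$. By Lemma \ref{lem:flux} (i), the two economies have the same $\bar a>0$, and $s^1=s^2$ on $[0,\bar a]$. Since $s^2-s^1=(r_2-r_1)a+(c^1-c^2)$ is a sum of nonnegative terms, $c^1=c^2$ on $[0,\bar a]$. The gaps at $\bar a$ then agree, and Lemma \ref{lem:gap} gives $\eps_1=\eps_2$. This is a contradiction.
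\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone} (i)]
Let $\max\{0,\underline r\}<r_1<r_2<\rho$ and $\eps_i:=\rho-r_i$. By Theorem \ref{thm:dominance}, aggregate consumption is increasing in $r$ at the fixed spread $\eps_1$. Together with \eqref{eq:aggregates}, this gives the first inequality in
\[
r_1A[r_1,\eps_1]\le r_2A[r_2,\eps_1]<r_2A[r_2,\eps_2].
\]
The second follows from Lemmas \ref{lem:comparison} (i) and \ref{lem:ordered}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone} (ii)]
\emph{Step 1. At a fixed spread, $\kappa A$ is increasing in $r$ on $\{\kappa>0\}$.} Let $r_1<r_2$ and $\kappa_1>0$. We may assume $\bar a_1,\bar a_2>0$. By inserting the rate zero if necessary, we may also assume that $r_2\le0$ or $r_1\ge0$. Lemma \ref{lem:flux} (ii) gives
\[
\lambda_h\kappa_iA[r_i,\eps]=\int_{I_i}\zeta_i\,\dd\nu_i,\qquad \zeta_i:=\kappa_i(\lambda\sa_i+\sfs_i).
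\]
By Proposition \ref{prop:wealth}, $\zeta_1\le\zeta_2$ on $I_1$. By Lemma \ref{lem:shape}, $\zeta_2$ is increasing on $I_2\supset I_1$. By Theorem \ref{thm:dominance}, $\nu_2$ stochastically dominates $\nu_1$. Hence
\[
\int\zeta_1\,\dd\nu_1\le\int\zeta_2\,\dd\nu_1\le\int\zeta_2\,\dd\nu_2 .
\]

\emph{Step 2. Fixed discount rate.} Let $\underline r<r_1<r_2<\rho$ with $\kappa(r_1)>0$, and let $\eps_i:=\rho-r_i$. Set
\[
r':=r_1+(1-1/\gamma)(r_2-r_1)\in(r_1,r_2).
\]
Then $r'+\eps_1/\gamma=r_2+\eps_2/\gamma=\kappa(r_2)$. Step 1 gives the first inequality in
\[
\kappa(r_1)A[r_1,\eps_1]\le\kappa(r_2)A[r',\eps_1]<\kappa(r_2)A[r_2,\eps_2],
\]
and the second follows from Lemmas \ref{lem:comparison} (iii) and \ref{lem:ordered}.
\end{proof}

\section{General equilibrium}\label{sec:equilibrium}

\subsection{Proof of Theorem \ref{thm:huggett}}

(i) By \eqref{eq:huggett}, equilibria correspond to solutions of $rA(r)=T$. Since $T>0$, every solution lies in $(\max\{0,\underline r\},\rho)$. By Proposition \ref{prop:known}, $rA(r)$ is continuous on this interval and tends to $0$ and $\infty$ at its endpoints. By Theorem \ref{thm:monotone} (i), it is strictly increasing. So there is exactly one solution.

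(ii) For $r>0$, the variable $\tilde a:=a+\xi/r$ obeys the constraints of \eqref{eq:problem} with all after-tax incomes lowered by $\xi$. These incomes are positive and do not depend on $r$. Let $\tilde A(r)$ be the corresponding aggregate savings. Net savings are $\tilde A(r)-\xi/r$, so the equilibrium condition is $r\tilde A(r)=T+\xi>0$. Part (i) applies. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:aiyagari} (i)}

Since $(\gamma-1)\delta\le\rho$, we have $\kappa(r)>0$ for $r>-\delta$, and
\[
\frac{\dd}{\dd r}\,\frac{r+\delta}{\kappa(r)}=\frac{\rho-(\gamma-1)\delta}{\gamma\,\kappa(r)^2}\ge0 .
\]
By Theorem \ref{thm:monotone} (ii), the function $M(r):=(r+\delta)A(r)$ is therefore strictly increasing on $(\max\{-\delta,\underline r\},\rho)$. It is continuous on $[-\delta,\rho)$, vanishes on $[-\delta,\max\{-\delta,\underline r\}]$, and tends to infinity at $\rho$. Zero-debt equilibria solve $M(r)=\alpha/(1-\alpha)$, so there is exactly one.

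If $\tau\in(0,1)$, then \eqref{eq:aiyagari} forces $r>0$ and becomes
\[
(1-\tau)M(r)=\frac\alpha{1-\alpha}+\tau\Bigl(1+\frac\delta r\Bigr).
\]
The right side is positive and decreasing on $(0,\rho)$. It exceeds the left side as $r\downarrow0$, and it stays bounded as $r\uparrow\rho$. Again there is exactly one solution. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:aiyagari} (ii)}

Choose $R$ with $\rho/(\gamma-1)<R<(1-\alpha)\delta$, and then $\lambda_\ell>0$ with
\begin{equation}\label{eq:R}
\rho+R+\lambda_\ell\le\gamma R .
\end{equation}
We will choose $\lambda_h$ and then $z_\ell\in(0,1)$ small. The value $z_h$ is determined by $Z=1$, so that $1<z_h\le\lambda/\lambda_\ell$. Let $M(r)=(r+\delta)A(r)$ as above.

\emph{Step 1. Savings are small at $r=0$.} If $\bar a>0$, then $c_h(\bar a)=z_h$, and Lemmas \ref{lem:shape} and \ref{lem:gap} give
\[
A(0)\le\bar a\le\frac\gamma\rho\,c_\ell(\bar a)=\frac\gamma\rho\,z_h\,e^{-D_*/\gamma}
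\le\frac{\gamma\lambda}{\rho\lambda_\ell}\Bigl(\frac{\lambda_h}{\lambda_h+\rho}\Bigr)^{1/\gamma}.
\]
The final bound also holds if $\bar a=0$, and it does not depend on $z_\ell$. Fix $\lambda_h$ so small that $M(0)<\alpha/(1-\alpha)$ for all $z_\ell$.

\emph{Step 2. Savings are large at $r=-R$.} For small $z_\ell$ we have $\bar a>0$ by Proposition \ref{prop:known} (iv). Here $\chi(y)=e^{y/\gamma}$, and $\sigma_\ell\le\eps+\lambda_\ell\le\gamma R$ by \eqref{eq:R}. Thus \eqref{eq:system} gives $\gamma R\,\sa'\ge\chi-z_\ell+R\sa$, that is,
\[
\Bigl(\frac{R\sa}{\chi}\Bigr)'\ge\frac1\gamma\Bigl(1-\frac{z_\ell}{\chi}\Bigr).
\]
Integrate over $I$ and write $\bar c:=c_\ell(\bar a)$. Since $s_h(\bar a)=0$ implies $R\bar a\le z_h$, we get
\[
\bar c\,\bigl(\log(\bar c/z_\ell)-1\bigr)\le R\bar a\le\lambda/\lambda_\ell .
\]
It follows that $\bar c\to0$ as $z_\ell\downarrow0$. Then $C\le c_h(\bar a)=e^{D_*/\gamma}\,\bar c\to0$ as well. By \eqref{eq:aggregates}, $A(-R)=(1-C)/R\to1/R$. Hence
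\[
M(-R)\longrightarrow\frac{\delta-R}{R}>\frac\alpha{1-\alpha}.
\]

\emph{Step 3. Conclusion.} For small $z_\ell$, the continuous function $M-\alpha/(1-\alpha)$ is negative at $-\delta$, positive at $-R$, negative at $0$, and positive near $\rho$. It therefore has a zero in each of the intervals $(-\delta,-R)$, $(-R,0)$ and $(0,\rho)$. Each zero is a zero-debt equilibrium. \hfill$\Box$

\end{document}
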